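# A short proof that the weight grading on symplectic Khovanov cohomology is the Jones grading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abouzaid and Smith defined a weight grading on symplectic Khovanov cohomology and conjectured that it recovers the Jones grading. Cheng proved this in characteristic zero by constructing a bigraded skein triangle and inducting on crossings. Starting from the same results of Abouzaid and Smith, we obtain the theorem from the Yoneda lemma and a degree count. The proof also shows that the weight operator is diagonalisable. We add a trace formula for the undetermined grading shift.

## 1. Introduction

Throughout, $\mathbf k$ is a field of characteristic zero.

### Previous results

Seidel and Smith [SS] associate a graded vector space $Kh^*_{symp}(\kappa)$ to an oriented link $\kappa$. By work of Manolescu [Ma] and Waldron [Wa], it can be computed from any bridge diagram $(\alpha,\beta)$ of $\kappa$. It is the Floer cohomology $HF^*(K_\alpha,K_\beta)$ of two Lagrangians in a nilpotent slice $\mathcal Y_n$. We always shift the Floer grading so that this identification has degree zero. There is only one such shift, since the group is nonzero and finite-dimensional.

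Abouzaid and Smith [AS19] proved that
$$Kh^k_{symp}(\kappa)\cong\bigoplus_{i-j=k}Kh^{i,j}(\kappa). \tag{1}$$
By counting discs in a partial compactification of $\mathcal Y_n$, they also defined a degree-preserving endomorphism $\Phi$ of $HF^*(K_\alpha,K_\beta)$ [AS16]. Its generalised eigenspaces form the *weight grading*, which is a priori indexed by $\bar{\mathbf k}$. The definition uses a choice of *equivariant structures* on the Lagrangians, and changing them adds a constant to $\Phi$.

In the introduction to [AS19] they conjectured that the weights recover $j$. This is the main theorem of Cheng [Ch]. We prove it in the following form.

**Theorem 1.** *Take any bridge diagram of an oriented link $\kappa$ and any equivariant structures. There are a constant $c\in\mathbf k$ and an isomorphism $Kh(\kappa)\to Kh_{symp}(\kappa)$ that takes $Kh^{i,j}(\kappa)$ onto the summand of degree and weight*
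$$k=i-j,\qquad wt=-j+c .$$
*Moreover, $\Phi$ is diagonalisable over $\mathbf k$.*

In particular, the relative weight grading is integral and is a link invariant.

### What is new

Cheng's proof is the only earlier one known to us. It has four steps:

1. prove that weights add under the Floer products $\mu^2$ and $\mu^3$;
2. realise the skein triangle in bridge diagrams, and show that its three maps are homogeneous with weights summing to zero;
3. prove that the isomorphisms (1) commute with the two skein sequences;
4. induct on the number of crossings.

We replace these steps by one algebraic statement, Proposition 3, whose idea is as follows. The weight operator and the quantum grading both come from derivations of the same $A_\infty$-category. On the crossingless matchings, their difference strictly lowers the quantum grading, for degree reasons. Since these objects generate the category, the same holds on every morphism space, up to a constant. So $\Phi$ is triangular, with the quantum grading on the diagonal.

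The argument treats all bridge diagrams at once and uses no result of [Ch]. Its inputs from [AS16, AS19, Kh02] are stated in Section 3, and Cheng's proof rests on them too. The statement in [Ch] does not include diagonalisability, and it leaves $c$ undetermined. Corollary 4 gives a formula for $c$.

The view of an extra grading as a vector field on a category comes from Seidel and Solomon [SSo] and Seidel [Se15, §3]. Lemma 2 is a special case of the Morita invariance of Hochschild cohomology [Ke], and we prove it directly. The degree count is the one behind Seidel's formality criterion [AS16, §2].

## 2. The algebraic argument

Our $A_\infty$-categories are $\mathbb Z$-graded and cohomologically unital. *Minimal* means $\mu^1=0$. A full subcategory $\mathcal A$ *generates* $\mathcal M$ if every object of $\mathcal M$ is quasi-isomorphic to a twisted complex of objects of $\mathcal A$.

The bar construction $B\mathcal M$ is spanned by the nonempty composable words $a_s|\cdots|a_1$, where a letter $a$ has degree $|a|-1$. It is a coalgebra under deconcatenation. The operations $\mu^s$ assemble into a differential $D$ on $B\mathcal M$, and $A_\infty$-functors are the coalgebra maps that commute with $D$. We use the usual Koszul signs. The convention of [Se08, AS16] multiplies $D$ by $(-1)^{\deg}$, which does not change the degree zero maps commuting with it.

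A *derivation* of $\mathcal M$ is a degree zero coderivation $v$ of $B\mathcal M$ with $Dv=vD$. Explicitly,
$$v(a_d|\cdots|a_1)=\sum_{r\ge0,\ s\ge1} a_d|\cdots|v^s(a_{r+s},\dots,a_{r+1})|\cdots|a_1,$$
where **$v^s$ is a multilinear map of degree $1-s$**. Thus a derivation is a degree one Hochschild cocycle with no constant term. Its linear term $v^1$ is a chain map.

**Lemma 2.** *Let $\mathcal M$ be a minimal $A_\infty$-category generated by a full subcategory $\mathcal A$. Suppose that $\hom^0(X,X)=\mathbf k$ for every object $X$. If a derivation $v$ vanishes on $B\mathcal A$, then $v^1$ acts on each space $\hom(X,Y)$ as a scalar.*

*Proof.* Let $B_X\subset B\mathcal M$ be the subcomplex spanned by the words $x|a_s|\cdots|a_1$ with $s\ge0$, where the $a_r$ are morphisms of $\mathcal A$ and $x$ goes from an object of $\mathcal A$ to $X$. This is the bar construction of the $\mathcal A$-module $\hom(-,X)|_{\mathcal A}$. A *module map* $B_X\to B_Y$ is a map of the form
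$$x|a_s|\cdots|a_1\ \longmapsto\ \sum_{r=0}^s t(x,a_s,\dots,a_{r+1})|a_r|\cdots|a_1,$$
for some family $t$ of multilinear maps. Module maps form a complex $\hom_{\mathcal A}(B_X,B_Y)$, whose differential is the graded commutator with $D$.

Take a homogeneous $f\in\hom(X,Y)$ and a word $w\in B_X$. Write
$$
\begin{aligned}
D(f|w)&=(-1)^{|f|-1}\,f|D(w)+\lambda_f(w),\\
v(f|w)&=v^1(f)|w+f|v(w)+\eta_f(w),
\end{aligned}\tag{2}
$$
where $\lambda_f$ and $\eta_f$ collect the terms that combine $f$ with at least one letter of $w$. Both are module maps, given by $t=\mu(f,\dots)$ and $t=v(f,\dots)$ respectively.

The assignment $f\mapsto\lambda_f$ is the Yoneda map. It induces an isomorphism
$$\hom(X,Y)\ \cong\ H^*\hom_{\mathcal A}(B_X,B_Y). \tag{3}$$
Indeed, for $X$ in $\mathcal A$ this is the Yoneda lemma [Se08, Lemma 2.12]. The property passes to shifts and cones in the variable $X$, and $\mathcal A$ generates.

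Since $v$ vanishes on $B\mathcal A$, its restriction to $B_X$ is a module map $v_X\colon B_X\to B_X$. This map is closed and has degree zero. By (3), it is homotopic to $c_X\cdot\mathrm{id}$ for some $c_X\in\mathbf k$.

Now expand $Dv(f|w)=vD(f|w)$ using (2). The terms $v^1(f)|D(w)$ cancel. So do the terms $f|Dv(w)$ and $f|vD(w)$. What remains is
$$\lambda_{v^1(f)}=v_Y\lambda_f-\lambda_fv_X-[D,\eta_f].$$
Hence $\lambda_{v^1(f)}$ is homotopic to $(c_Y-c_X)\lambda_f$. By (3), $v^1(f)=(c_Y-c_X)f$. ∎

For the next statement, let $\mathcal C$ be a dg category with finite-dimensional morphism complexes. Suppose these carry a second $\mathbb Z$-grading $q$, which is preserved by the differential and additive under composition. Let $Q$ be the operator that multiplies a homogeneous element by its $q$-degree.

Let $\mathcal F$ be an $A_\infty$-category that is quasi-isomorphic to $\mathcal C$ once $q$ is forgotten. Use a quasi-isomorphism to identify their objects and their cohomology.

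**Proposition 3.** *Let $u$ be a derivation of $\mathcal F$, and let $\Phi$ be the operator induced by $u^1$ on cohomology. Suppose that $H^0\hom(X,X)=\mathbf k$ for every $X$. Suppose also that there is a generating full subcategory $\mathcal A$ such that*
$$\Phi(a)=Q(a)=|a|\,a\quad\text{for every homogeneous class $a$ in }H^*\mathcal A. \tag{4}$$
*Then for all objects $X,Y$ there is a constant $c\in\mathbf k$ such that, for every $k$, the operator $\Phi$ on $H^k\hom(X,Y)$ is conjugate to $Q+c$.*

*Proof.* **Step 1: pass to a minimal model.** Apply the homological perturbation lemma [Se08, §1i] to $\mathcal C$, using $q$-homogeneous splittings. This gives a minimal model $\mathcal M$ whose bar differential $D$ preserves $q$. So $Q$, with no higher terms, is a derivation of $\mathcal M$. From now on we regard $\mathcal A$ as a full subcategory of $\mathcal M$.

Choose quasi-isomorphisms $I\colon\mathcal M\to\mathcal F$ and $R\colon\mathcal F\to\mathcal M$ inducing our identification on cohomology [Se08, Corollary 1.14]. Since $\mathcal M$ is minimal, the linear term of $RI$ is the identity. Hence $RI$ is an automorphism of $B\mathcal M$. Replacing $R$ by $(RI)^{-1}R$, we may assume that $RI=\mathrm{id}$. The coproduct $\Delta$ then satisfies
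$$\Delta\, RuI=(RuI\otimes RI+RI\otimes RuI)\Delta=(RuI\otimes1+1\otimes RuI)\Delta .$$
So $RuI$ is a derivation of $\mathcal M$. Its linear term is $\Phi$.

**Step 2: count degrees.** Put $v=RuI-Q$. Write $v=v_++v_-$, where $v_+$ collects the components that preserve or raise $q$, and $v_-$ collects those that strictly lower it. Since $D$ preserves $q$, both are derivations.

We claim that $v_+$ vanishes on $B\mathcal A$. By (4), $v^1=0$ on $\mathcal A$, and $q$ equals the cohomological degree there. For $s\geq 2$ the map $v^s$ has degree $1-s$, so on $\mathcal A$ it changes $q$ by $1-s<0$. This proves the claim.

By Lemma 2, $v_+^1$ acts on $\hom_{\mathcal M}(X,Y)$ as a scalar $c$. Therefore
$$\Phi=Q+c+v^1_-,\qquad\text{where $v^1_-$ strictly lowers }q. \tag{5}$$

**Step 3: diagonalise.** Let $F_r\subset H^k\hom(X,Y)$ be the part with $q\le r$. By (5), $\Phi$ preserves this finite filtration and acts on $F_r/F_{r-1}$ as the scalar $r+c$. These scalars are distinct, because $\mathbf k$ has characteristic zero. So $\Phi$ is diagonalisable. Its eigenspace for $r+c$ lies in $F_r$ and projects isomorphically onto $F_r/F_{r-1}$. ∎

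## 3. The published inputs

As in [AS16, AS19], fix $2n$ points on the real axis of $\mathbb C$. A *matching* $\gamma$ is a system of $n$ disjoint embedded arcs in $\mathbb C$ joining these points in pairs. The letter $\wp$ denotes a matching in the upper half-plane, of which there are finitely many up to isotopy. The braid group $Br_{2n}$ acts transitively on isotopy classes of matchings.

A *bridge diagram* is an arbitrary pair of matchings $(\alpha,\beta)$. Its link is obtained by pushing the arcs of $\alpha$ below the plane and those of $\beta$ above it. We use the crossing conventions of [SS, AS19], for which (1) holds.

Each matching gives an exact Lagrangian $K_\gamma\cong(S^2)^n$ in $\mathcal Y_n$. Once graded, it is an object of the Fukaya category $\mathcal F(\mathcal Y_n)$. Parallel transport along a braid $\sigma$ takes $K_\gamma$ to $K_{\sigma\gamma}$, up to Hamiltonian isotopy [SS; Ma; AS16, §5]. Since $HF^*(K_\gamma,K_\gamma)\cong H^*((S^2)^n)$, we have
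$$HF^0(K_\gamma,K_\gamma)=\mathbf k,\qquad HF^1(K_\gamma,K_\gamma)=0. \tag{6}$$

### The weight operator

The disc count of [AS16, §§3 and 6] is a degree one Hochschild cocycle $b$ on $\mathcal F(\mathcal Y_n)$. An *equivariant structure* on $K=K_\gamma$ is a cochain $\theta_K\in CF^0(K,K)$ whose differential is the constant term $b^0_K$. One exists by (6).

Regard $\theta=(\theta_K)$ as a Hochschild cochain with only a constant term, and let $\delta$ be the Hochschild differential. Then $u=b-\delta\theta$ is a cocycle with no constant term, so it is a derivation. Writing the Floer product as juxtaposition, its linear term is
$$u^1(x)=b^1(x)-x\,\theta_K+\theta_{K'}\,x,\qquad x\in CF^*(K,K').$$
By definition, $\Phi$ is the operator that this chain map induces on $HF^*(K,K')$ [AS16, §2.2].

**(A) Purity** [AS16, Proposition 6.11]. *There are equivariant structures on the $K_\wp$ for which $\Phi$ acts on every $HF^k(K_\wp,K_{\wp'})$ as multiplication by $k$.*

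### The arc algebra

Let $H_n$ be Khovanov's graded arc algebra over $\mathbf k$, with idempotents $e_\wp$ and projective modules $P_\wp=e_\wp H_n$. Consider bounded complexes whose terms are finite direct sums of grading shifts of the $P_\wp$. Their morphism complexes have a homological degree $h$ and an internal degree $q$, and the differential has bidegree $(1,0)$.

Let $\mathcal C_n$ be the dg category of these complexes, regarded as dg modules with total degree $h+q$. Passing to total degree changes some Koszul signs but does not change the bigraded cohomology. The $P_\wp$ generate $\mathcal C_n$. On $\hom(P_\wp,P_{\wp'})$ we have $h=0$, so there $q$ equals the total degree.

**(B) Khovanov's braid action** [Kh02]. *The group $Br_{2n}$ acts on these complexes, up to bigraded homotopy equivalence, by tensoring with complexes of graded bimodules. If $\kappa$ is the closure of a braid $\rho$ by $\wp$ and its reflection, then*
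$$H^*\hom(P_\wp,\rho P_\wp)\cong Kh(\kappa),$$
*with $(h,q)=(i,-j)$ up to an overall shift.*

The sign arises because the generator of the Frobenius algebra $\mathbf k[x]/(x^2)$ has degree $2$ in $H_n$, whereas it lowers $j$ by $2$.

**(C) The singly graded comparison** [AS19, Introduction and §7]. *There is a cohomologically full and faithful $A_\infty$-functor $G\colon\mathcal C_n\to\operatorname{Tw}\mathcal F(\mathcal Y_n)$ with $G(P_\wp)\simeq K_\wp$. For every braid $\sigma$, the object $G(\sigma P_\wp)$ is quasi-isomorphic to a shift of $K_{\sigma\wp}$.*

Here $\operatorname{Tw}$ denotes twisted complexes, and $G$ is induced by the quasi-isomorphism between the combinatorial and symplectic arc algebras. This is the braid-equivariant equivalence from which Abouzaid and Smith deduce (1). We need its equivariance only on isomorphism classes of objects.

Note that (A) concerns only crossingless unlinks, and that (C) mentions neither $\Phi$ nor $q$. Neither statement asserts any compatibility between weights and the braid action.

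## 4. Proof of Theorem 1

Let $(\alpha,\beta)$ be a bridge diagram of $\kappa$. Fix an upper half-plane matching $\wp_0$, and choose braids with $\alpha=\sigma\wp_0$ and $\beta=\tau\wp_0$. The diffeomorphism $\sigma^{-1}\times\mathrm{id}$ of $\mathbb C\times\mathbb R$ shows that $(\wp_0,\sigma^{-1}\tau\wp_0)$ is also a diagram of $\kappa$. So $\kappa$ is the closure of $\sigma^{-1}\tau$ by $\wp_0$ and its reflection.

By (C), there are shifts $X$ of $\sigma P_{\wp_0}$ and $Y$ of $\tau P_{\wp_0}$ with $G(X)\simeq K_\alpha$ and $G(Y)\simeq K_\beta$. Applying the equivalence $\sigma^{-1}$ and then (B) gives
$$H^*\hom(X,Y)\cong Kh(\kappa),\qquad (h,q)=(i+h_0,\,-j+q_0), \tag{7}$$
for some integers $h_0,q_0$.

Let $\mathcal C\subset\mathcal C_n$ be the full subcategory on $X$, $Y$ and all the $P_\wp$. Let $\mathcal F\subset\mathcal F(\mathcal Y_n)$ be the full subcategory on $K_\alpha$, $K_\beta$ and all the $K_\wp$. If an object is listed twice, keep both copies. By (C), $\mathcal C$ and $\mathcal F$ are quasi-isomorphic.

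Give the $K_\wp$ the equivariant structures of (A), and give $K_\alpha$ and $K_\beta$ the prescribed ones. We apply Proposition 3 to $u=b-\delta\theta$, with $\mathcal A$ the full subcategory on the $P_\wp$. Its hypotheses hold:

- $\mathcal A$ generates $\mathcal C$, by the definition of $\mathcal C_n$.
- Every object has $H^0\hom=\mathbf k$ as its degree zero endomorphisms, by (6).
- Condition (4) holds for $\Phi$ by (A), and for $Q$ because $h=0$ on $\mathcal A$.

Hence $\Phi$ is diagonalisable. Moreover, there is a degree-preserving isomorphism $H^*\hom(X,Y)\to HF^*(K_\alpha,K_\beta)$ that carries $Q+c'$ to $\Phi$, for some $c'\in\mathbf k$. By (7), it takes $Kh^{i,j}(\kappa)$ onto the summand of degree $i-j+h_0+q_0$ and weight $-j+c$, where $c=c'+q_0$.

Finally, a nonzero finite-dimensional graded vector space is not isomorphic to a nontrivial shift of itself. Comparing with (1) therefore gives $h_0+q_0=0$. ∎

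## 5. Two complements

Neither of the following is needed for Theorem 1.

### The constant $c$

Suppose $\kappa$ has $\ell$ components, and let $\operatorname{lk}(\kappa)$ be the sum of the linking numbers over unordered pairs of components. Put
$$\operatorname{Str}\Phi=\sum_k(-1)^k\operatorname{tr}\big(\Phi|_{Kh^k_{symp}(\kappa)}\big).$$

**Corollary 4.** *The constant in Theorem 1 is*
$$c=3\operatorname{lk}(\kappa)+(-2)^{-\ell}\operatorname{Str}\Phi .$$
*In particular, if the equivariant structures are normalised so that $\operatorname{Str}\Phi=-3(-2)^\ell\operatorname{lk}(\kappa)$, then $wt=-j$ exactly.*

*Proof.* The polynomial $J(t)=\sum(-1)^it^j\dim Kh^{i,j}(\kappa)$ is the unnormalised Jones polynomial, and $Kh^{i,j}(\kappa)=0$ unless $j\equiv\ell\pmod 2$ [Kh00]. On the unlink, $J=(t+t^{-1})^\ell$. The skein relation is
$$t^{-2}J_+-t^2J_-=(t^{-1}-t)J_0 .$$
Setting $t=1$ shows that crossing changes preserve $J(1)$, so $J(1)=2^\ell$. Differentiating at $t=1$ gives
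$$J_+'(1)-J_-'(1)=4\cdot2^\ell-2J_0(1).$$
At a self-crossing, $J_0(1)=2^{\ell+1}$ and this difference is $0$. At a crossing of two different components, $J_0(1)=2^{\ell-1}$ and the difference is $3\cdot2^\ell$. Hence $J'(1)=3\cdot2^\ell\operatorname{lk}(\kappa)$, a classical formula. By Theorem 1,
$$\operatorname{Str}\Phi=\sum_{i,j}(-1)^{i-j}(c-j)\dim Kh^{i,j}=(-1)^\ell\big(cJ(1)-J'(1)\big)=(-2)^\ell\big(c-3\operatorname{lk}(\kappa)\big).$$
The normalisation is always possible, because adding a multiple of the unit to $\theta_{K_\beta}$ adds the same constant to $\Phi$. ∎

### The Abouzaid–Smith isomorphism is itself bigraded

Section 4 works for any functor $G$ as in (C). Abouzaid and Smith build theirs from a formality quasi-isomorphism that carries the Hochschild class of $b$ to that of the Euler derivation $a\mapsto|a|a$ [AS19, §2]. For that choice, the derivation $v$ of Step 2 restricts on $\mathcal A$ to a Hochschild coboundary $\delta g$.

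Extend $g$ by zero to $\mathcal M$. Since $\mathcal M$ is minimal, $\delta g$ has no constant term. Its linear term is the commutator with the scalars $g^0_X$, so it is a scalar on each morphism space. Lemma 2, applied to $v-\delta g$, now shows that $v^1$ is a scalar on each morphism space. Thus $v^1_-=0$ in (5), and the isomorphism induced by $G$ already has the properties stated in Theorem 1.
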